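\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\Sph{{\mathbb S}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cS{{\mathcal S}}
\newcommand\cU{{\mathcal U}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The non-cutoff Boltzmann equation]
{Regularizing effect for the non-cutoff\\ Boltzmann equation by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexandre, Morimoto, Ukai, Xu and Yang proved that a non-negative solution of
the spatially inhomogeneous Boltzmann equation without angular cutoff is
$C^\infty$ away from vacuum, provided that it is locally in $H^5$ with every
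polynomial weight in the velocity. We give a short and self-contained proof
of this theorem for its whole range $0<s<1$, $\gamma\in\RR$. Instead of
differentiating the equation, we take differences of high order along its
symmetries, so that no commutator with the collision operator appears. The
upper bound on the collision operator is read off from an explicit multiplier
in logarithmic polar coordinates. The argument only requires the solution to
be H\"older continuous in time and space with values in weighted $H^s$ spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We study a density $f(t,x,v)$, with $x,v\in\RR^3$, that obeys the Boltzmann
equation
\begin{equation}\label{B}
f_t+v\cdot\nabla_x f=Q(f,f).
\end{equation}
The collision operator acts in the velocity variable and is defined by
\[
Q(F,g)=\int_{\RR^3}\int_{\Sph^2}B(v-v_*,\sigma)
\big\{F(v'_*)g(v')-F(v_*)g(v)\big\}\,d\sigma\,dv_*,
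\]
where
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\,\sigma .
\]

For long-range interactions, $B$ is not integrable near grazing collisions.
Desvillettes \cite{D95} showed on a model equation that this singularity
smooths the solutions, and Alexandre, Desvillettes, Villani and Wennberg
\cite{ADVW} measured the gain in $v$ by a coercivity estimate in $H^s$.
Smoothness in all variables for the nonlinear inhomogeneous equation is the
main theorem of Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY}. The aim
of this paper is to prove that theorem in a simpler way.

Our assumptions on the cross-section are those of \cite{AMUXY}. Let $\theta$
be the angle between $v-v_*$ and $\sigma$. Then $B$ is supported in
$0\le\theta\le\pi/2$, where
\begin{equation}\label{kin}
B=\Phi(|v-v_*|)\,b(\cos\theta),\qquad \Phi(r)=(1+r^2)^{\gamma/2},\quad\gamma\in\RR .
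\end{equation}
The function $\beta(\theta)=2\pi\sin\theta\,b(\cos\theta)$ is non-negative and
integrable away from $0$, and for some $0<s<1$,
\begin{equation}\label{ang}
C^{-1}\theta^{-1-2s}\le\beta(\theta)\le C\theta^{-1-2s}
\qquad\text{for small }\theta>0 .
\end{equation}

Put $W_l(v)=\la v\ra^l=(1+|v|^2)^{l/2}$ and $\|g\|_{H^m_l}=\|W_lg\|_{H^m}$,
with $L^2_l=H^0_l$. Unless another domain is shown, these are norms on
$\RR^3_v$. For an open set $U\subset\RR^4_{t,x}$, we write
$f\in\cH^m_l(U\times\RR^3)$ if $\chi W_lf\in H^m(\RR^7)$ for every
$\chi\in C_0^\infty(U)$. The following is Theorem 1.1 of \cite{AMUXY}.

\begin{theo}[Regularizing effect]\label{main}
Let $0<s<1$, $\gamma\in\RR$ and $U=\,]T_1,T_2[\,\times\Omega$, where
$-\infty\le T_1<T_2\le+\infty$ and $\Omega\subset\RR^3$ is open. Let $f\ge0$
be a classical solution of \eqref{B} in $U\times\RR^3$ such that
$f\in\cH^5_l(U\times\RR^3)$ for all $l\in\NN$, and
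\begin{equation}\label{vac}
\|f(t,x,\cdot)\|_{L^1(\RR^3)}>0\qquad\text{for all }(t,x)\in U .
\end{equation}
Then $f\in\cH^m_l(U\times\RR^3)$ for all $m,l\in\NN$. In particular,
$f\in C^\infty(U;\cS(\RR^3))$.
\end{theo}

We deduce it from a stronger statement, in which $Q$ is understood in the weak
form \eqref{weak} below.

\begin{theo}\label{holder}
Let $0<s<1$, $\gamma\in\RR$, $0<\mu\le1$, and let $U\subset\RR^4$ be open.
Let $f\ge0$ satisfy \eqref{vac} and solve \eqref{B} in the sense of
distributions in $U\times\RR^3$. Suppose that, for every $l\in\NN$, the map
$(t,x)\mapsto f(t,x,\cdot)$ is locally $\mu$-H\"older continuous from $U$ to
$H^s_l$. Then $f\in\cH^m_l(U\times\RR^3)$ for all $m,l\in\NN$.
\end{theo}

\begin{rema}
If $r>2+s$, then $H^r(\RR^7)\subset H^{r-s}(\RR^4;H^s)\subset C^\mu(\RR^4;H^s)$
for some $\mu>0$. Thus $\cH^5_l$ can be lowered to $\cH^r_l$, for instance to
$\cH^3_l$. The local existence theorem of \cite{AMUXY} is a separate result,
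which we neither use nor reprove.
\end{rema}

Let us compare with earlier proofs. The one in \cite{AMUXY} rests on dyadic
estimates for $Q$, on the uncertainty principle of \cite{AMUXY-up}, and on
bounds for the commutators of $Q$ with weights, mollifiers and fractional
derivatives. It was extended to the kinetic factor $|v-v_*|^\gamma$ in
\cite{AMUXY-q}. The closest argument to ours is that of Chen and He \cite{CH},
also for that factor, which follows the work of Chen, Desvillettes and He
\cite{CDH} on the Landau equation. They avoid some commutators by applying
energy estimates and averaging lemmas to weighted differences of the
derivatives of $f$. Their bounds on $Q$ and on its commutator with weights
require a Littlewood--Paley analysis. Imbert and Silvestre \cite{IS} need only
hydrodynamic bounds when $0\le\gamma+2s\le2$. They apply kinetic Schauder
estimates to increments of the derivatives of $f$, after a change of variables
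for large velocities. In these approaches, small gains are accumulated until a
full derivative is reached, and the equation is then differentiated again. We
do not treat the factor $|v-v_*|^\gamma$.

Our proof is shorter for four reasons.
\begin{enumerate}
\item We only take differences along time translations, space translations and
Galilean boosts. These are exact symmetries of both sides of \eqref{B}.
\item The order of the differences is allowed to grow at each step. When $2k$
differences fall on $Q(f,f)$, one factor receives at least $k$ of them, and
the other only has to be bounded. Hence one induction gives all orders of
regularity.
\item A gain obtained with one fixed negative weight gives half of that gain
with every weight, by the Cauchy--Schwarz inequality. So weights are never
commuted with $Q$, and losses of weight are harmless.
\item For fixed $v_*$, the average over collisions commutes with rotations and
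dilations about $v_*$. It is therefore an explicit multiplier, and the upper
bound on $Q$ follows at once.
\end{enumerate}

Several ingredients are known. Proposition \ref{upper} is a weak form of the
bounds in \cite{AMUXY,CH,He}. Spherical harmonics were used to estimate $Q$ by
He \cite{He}, and they are classical for the linearized Maxwellian operator,
see \cite{LMPX}. The proof of Proposition \ref{coer} follows \cite{ADVW} and
uses Bobylev's identity \cite{Bob}, with the weights handled much as in
\cite{AMUXY}. Lemma \ref{hypo} is a non-sharp form of Bouchut's transfer of
regularity \cite{Bou}; see \cite{Aus,Nie} for recent proofs. Measuring
regularity along the flows of vector fields goes back to H\"ormander
\cite{Hor}, and the alternation of an energy estimate with a hypoelliptic
estimate also appears in \cite{AAMN}. The counting in (2) is the usual device
for estimating products in Besov spaces, see \cite{RS}. We prove all the
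kinetic estimates that we use. Only standard facts on Sobolev spaces and
spherical harmonics are quoted.

Section \ref{s2} contains the upper bound and the coercivity estimate for $Q$.
Section \ref{s3} contains the induction and the proofs of the two theorems.

\section{Estimates on the collision operator}\label{s2}

In this section all functions depend on $v$ alone, and they are real-valued
except for Fourier transforms. We fix
\[
N=|\gamma|+4,\qquad\text{so that}\qquad
\int\la v\ra^{|\gamma|+2}|F|\,dv\le C\|F\|_{L^2_N}.
\]
For $l\in\RR$ and $|w|\le1$ we have $|W_l(v+w)-W_l(v)|\le C|w|W_l(v)$. The
Gagliardo form of the $H^s$ norm therefore gives
\[
\|g\|^2_{H^s_l}\approx\int W_{2l}(v)\Big(|g(v)|^2+
\int_{|w|\le1}\frac{|g(v+w)-g(v)|^2}{|w|^{3+2s}}\,dw\Big)dv .
\]
By the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{interp}
\|g\|^2_{H^m_l}\le C\|g\|_{H^m_{-N}}\|g\|_{H^m_{2l+N}},\qquad m\in\{0,s\}.
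\end{equation}
We also use the elementary bounds
\begin{align}
\|\psi g\|_{H^s}&\le CA\|g\|_{H^s_l}&&\text{if }|\psi|+|\nabla\psi|\le AW_l,\label{mult}\\
\|g(\cdot+w)-g\|_{L^2_l}&\le C|w|^s\|g\|_{H^s_l}&&\text{if }|w|\le1.\label{transl}
\end{align}

Let $[\,\cdot\,]_\theta$ denote the mean over the circle of vectors
$\sigma\in\Sph^2$ that make the angle $\theta$ with a given vector. That vector
is $v-v_*$ unless we say otherwise. Writing $F_*=F(v_*)$, $\phi'=\phi(v')$ and
$\Phi=\Phi(|v-v_*|)$, the weak form of $Q$ is
\begin{equation}\label{weak}
\big(Q(F,g),\phi\big)=\int_0^{\pi/2}\beta(\theta)\,q_\theta(F,g,\phi)\,d\theta,
\qquad
q_\theta(F,g,\phi)=\iint\Phi F_*\,g\,[\phi'-\phi]_\theta\,dv\,dv_* .
\end{equation}

\begin{rema}\label{classical}
This agrees with the classical definition when $F$ and $g$ are $C^2$ and
decrease rapidly together with their first two derivatives. Indeed,
$(v',v'_*)=(v+d,v_*-d)$, where $|d|\le\theta|v-v_*|$ and
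$[d]_\theta=-(v-v_*)\sin^2(\theta/2)$. The segment from $(v,v_*)$ to
$(v',v'_*)$ stays at distance at least $|(v,v_*)|/\sqrt2$ from the origin.
By Taylor's formula, $[F'_*g'-F_*g]_\theta$ is bounded by $\theta^2$ times a
rapidly decreasing function of $(v,v_*)$. So $Q(F,g)$ is the uniform limit of
its angular cutoffs, and for these \eqref{weak} is the pre-post collisional
change of variables.
\end{rema}

For $z\neq0$, put $z^\pm=(z\pm|z|\sigma)/2$, so that $v'=v_*+(v-v_*)^+$. Define
\[
M_\theta w(z)=[w(z^+)]_\theta,\qquad c=\cos(\theta/2)\in[2^{-1/2},1],
\]
where the angle is measured from $z$. The vector $z^+$ has length $c|z|$ and
makes the angle $\theta/2$ with $z$. Hence $M_\theta$ is a dilation by $c$
composed with the mean over circles of angular radius $\theta/2$. This mean
preserves integrals over spheres, so for $\psi,w\ge0$,
\begin{equation}\label{polar}
\int\psi(|z|)\,M_\theta w(z)\,dz=c^{-3}\int\psi(|z|/c)\,w(z)\,dz .
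\end{equation}
In particular, $M_\theta$ is bounded on $L^2$, by Jensen's inequality.

\subsection{Upper bound estimate}

\begin{prop}\label{upper}
For $F\in L^2_N$, $g\in H^s_N$ and $\phi\in H^s_1$, the integral in $\theta$ in
\eqref{weak} converges absolutely, and
\[
\|Q(F,g)\|_{H^{-s}_{-1}}\le C\|F\|_{L^2_N}\|g\|_{H^s_N}.
\]
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{M}
\int_0^{\pi/2}\beta(\theta)\,\big|(u,M_\theta w-w)_{L^2}\big|\,d\theta
\le C\|u\|_{H^s_1}\|w\|_{H^s_1}.
\end{equation}
The map $w\mapsto e^{3\rho/2}w(e^\rho\omega)$ is unitary from $L^2(\RR^3)$ to
$L^2(\RR_\rho\times\Sph^2_\omega)$. Compose it with the Fourier transform in
$\rho$, with dual variable $p$, and with the expansion into spherical harmonics
of degrees $n\in\NN$. Call the resulting unitary map $\cU$.

By the Funk--Hecke formula, the mean over circles of angular radius $\theta/2$
multiplies the harmonics of degree $n$ by $P_n(c)$, where $P_n$ is the Legendre
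polynomial. The dilation by $c$ becomes $c^{-3/2}$ times the translation by
$\log c$ in $\rho$. Therefore $\cU$ turns $M_\theta$ into multiplication by
\[
m_\theta(p,n)=c^{-3/2+ip}P_n(c).
\]
Recall that $P_n(1)=1$, and that $|P_n|\le1$ and $|P_n'|\le n(n+1)/2$ on
$[-1,1]$. Put $\lambda^2=1+p^2+n(n+1)$. Since $1-c\le\theta^2$, we get
$|m_\theta-1|\le C\min(1,\theta^2\lambda^2)$, and \eqref{ang} gives
\[
\int_0^{\pi/2}\beta(\theta)\,|m_\theta-1|\,d\theta\le C\lambda^{2s}.
\]
So the left side of \eqref{M} is at most
$C\|\lambda^s\cU u\|\,\|\lambda^s\cU w\|$. Now $\|\cU w\|\le\|w\|_{L^2_1}$, and
\[
\|\lambda\,\cU w\|^2=\|w\|_{L^2}^2+\|(z\cdot\nabla+\tfrac32)w\|_{L^2}^2
+\|z\wedge\nabla w\|_{L^2}^2\le C\|w\|^2_{H^1_1}.
\]
Interpolation between $L^2$ and $H^1$, applied to $w\mapsto\cU(W_{-1}w)$, yields
$\|\lambda^s\cU w\|\le C\|w\|_{H^s_1}$. This proves \eqref{M}.

For fixed $v_*$, take $u(z)=\la z\ra^\gamma g(v_*+z)$ and $w(z)=\phi(v_*+z)$.
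Then $q_\theta(F,g,\phi)=\int F_*\,(u,M_\theta w-w)_{L^2}\,dv_*$, and by
\eqref{mult},
\[
\|u\|_{H^s_1}\le C\la v_*\ra^{|\gamma|+1}\|g\|_{H^s_N},\qquad
\|w\|_{H^s_1}\le C\la v_*\ra\|\phi\|_{H^s_1}.
\]
Integrate \eqref{M} against $|F_*|\,dv_*$. Since $H^{-s}_{-1}$ is the dual of
$H^s_1$, the proposition follows.
\end{proof}

\subsection{Coercivity estimate}

\begin{prop}\label{coer}
Let $\cF$ be a compact subset of $L^2_N\setminus\{0\}$ consisting of
non-negative functions. There are $c_0,C>0$ such that, for all $F\in\cF$ and
$g\in H^s_N$,
\[
c_0\|g\|^2_{H^s_{-N}}\le-\big(Q(F,g),g\big)+C\|g\|^2_{L^2_N}.
\]
\end{prop}

\begin{proof}
Put $G=W_{-N}F$, $u=W_{-N}g$ and
$D_\theta=\iint G_*[(u'-u)^2]_\theta\,dv\,dv_*$. We bound $D_\theta$ from above
and from below.

\emph{Upper bound.} We have
\[
-2q_\theta(F,g,g)=\iint\Phi F_*[(g'-g)^2]_\theta-\iint\Phi F_*[g'^2-g^2]_\theta .
\]
By \eqref{polar}, the last integral equals
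$\iint\{c^{-3}\Phi(|v-v_*|/c)-\Phi(|v-v_*|)\}F_*g^2$. Its absolute value is at
most $C\theta^2\|g\|^2_{L^2_N}$, because $|r\Phi'(r)|\le|\gamma|\Phi(r)$. Next,
$W_{-N}$ is Lipschitz and $|v'-v|=\tan(\theta/2)|v'-v_*|$, so
\[
(u'-u)^2\le2W_{-2N}(v)(g'-g)^2+C\theta^2|v'-v_*|^2g'^2 .
\]
For the first term we use $G_*W_{-2N}(v)\le C\Phi F_*$, which follows from
$\la v-v_*\ra\le2\la v\ra\la v_*\ra$. For the second we use \eqref{polar} again.
This gives
\begin{equation}\label{Dup}
D_\theta\le-C_1\,q_\theta(F,g,g)+C\theta^2\|g\|^2_{L^2_N},
\end{equation}
with constants $C_1,C>0$ independent of $\theta$ and of $F\in\cF$.

\emph{Lower bound.} Let $\hat u(\xi)=\int e^{-iv\cdot\xi}u\,dv$. Reflecting
$\sigma$ so as to exchange the directions of $v-v_*$ and $\xi$, we obtain
Bobylev's identity
\[
[e^{-iv'\cdot\xi}]_\theta=[e^{-iv\cdot\xi^+-iv_*\cdot\xi^-}]_\theta .
\]
On the right, and in the integrals in $\xi$ below, the angle is measured from
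$\xi$. Expand the square in $D_\theta$, and use \eqref{polar} and Fourier
inversion, first for $u\in\cS$ and then by density in $L^2$. The result is
\[
(2\pi)^3D_\theta=(1+c^{-3})\hat G(0)\int|\hat u|^2d\xi
-2\int\overline{\hat u(\xi)}\,[\hat G(\xi^-)\hat u(\xi^+)]_\theta\,d\xi .
\]
Since $G\ge0$, we have
\[
2|\hat u(\xi)\hat G(\xi^-)\hat u(\xi^+)|\le
|\hat G(\xi^-)|\,|\hat u(\xi)|^2+\hat G(0)|\hat u(\xi^+)|^2 .
\]
By \eqref{polar}, the last term contributes $c^{-3}\hat G(0)\int|\hat u|^2$. Hence
\begin{equation}\label{Dlow}
(2\pi)^3D_\theta\ge\int|\hat u(\xi)|^2\,\big[\hat G(0)-|\hat G(\xi^-)|\big]_\theta\,d\xi .
\end{equation}

The quantity $\hat G(0)-|\hat G(\eta)|$ is positive for $\eta\ne0$, because
$e^{-iv\cdot\eta}$ is not constant on any set of positive measure. It is
continuous in $(F,\eta)$, so it has a positive lower bound on the compact set
$\cF\times\{1\le|\eta|\le2\}$. Moreover $|\xi^-|=|\xi|\sin(\theta/2)$, and
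\eqref{ang} shows that
\[
\int_{1\le|\xi|\sin(\theta/2)\le2}\beta(\theta)\,d\theta\ge C^{-1}|\xi|^{2s}
\qquad\text{for large }|\xi| .
\]
Thus \eqref{Dlow} gives
$\int\beta D_\theta\,d\theta\ge C^{-1}\|u\|^2_{H^s}-C\|u\|^2_{L^2}$. We conclude
by integrating \eqref{Dup} against $\beta$.
\end{proof}

\section{Regularizing effect}\label{s3}

Let $f$ be as in Theorem \ref{holder}, and put
\[
X=\partial_t+v\cdot\nabla_x,\qquad \nu=\frac{s}{2+4s},\qquad
\kappa=\min\Big(\mu,\frac\nu2\Big).
\]
The variables dual to $(t,x,v)$ are denoted by $(\tau,\xi,\eta)$.

\subsection{Initialization}

Let $E_h$ be one of the seven one-parameter groups that send $g(t,x,v)$ to
\[
g(t+h,x,v),\qquad g(t,x+he_i,v),\qquad g(t,x+hte_i,v+he_i),\qquad i=1,2,3 .
\]
Take the Fourier transform in all variables in the first case, and in $(x,v)$
in the others. Then $E_h$ becomes multiplication by $e^{ih\zeta}$, where
\begin{equation}\label{zeta}
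\zeta=\tau,\qquad\zeta=\xi_i,\qquad\zeta=t\xi_i+\eta_i,
\end{equation}
respectively. We fix one of these groups and write $E=E_h$ and $\Delta=E_h-1$.

The operator $E$ commutes with $X$, and $EQ(F,g)=Q(EF,Eg)$. Hence
$\Delta Q(F,g)=Q(F,\Delta g)+Q(\Delta F,Eg)$. Iterating, we get
\begin{equation}\label{leib}
X\Delta^nf=\sum_{j=0}^n\binom nj\,Q\big(\Delta^jf,\,E^j\Delta^{n-j}f\big)
\end{equation}
over any relatively compact open subset of $U$, once $h$ is small enough.

Let $g$ depend on $h$, and let $p\in\{2,\infty\}$ and $m\in\{0,s\}$. We write
\[
g=O(h^a)\quad\text{in }L^pH^m
\]
if, for \emph{every} compact set $K\subset U$ and \emph{every} $l\in\NN$, there
is a constant $C$ such that $\|g\|_{L^p(K;H^m_l)}\le Ch^a$ for all sufficiently
small $h>0$. This property is preserved by $E$, as one sees by enlarging $K$,
and hence by $\Delta$. Constants may depend on the orders of the differences,
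but never on $h$. The hypothesis on $f$ and \eqref{transl} give
\begin{equation}\label{start}
f=O(1)\ \text{ in }L^\infty H^s,\qquad \Delta f=O(h^\kappa)\ \text{ in }L^\infty L^2 .
\end{equation}
Weights will be recovered by the following observation.

\begin{lemm}\label{weights}
Suppose that $g=O(h^a)$ in $L^2H^m$, and that for every compact $K\subset U$ we
have $\|g\|_{L^2(K;H^m_{-N})}\le C_Kh^{a+2\varepsilon}$ for small $h$. Then
$g=O(h^{a+\varepsilon})$ in $L^2H^m$.
\end{lemm}

\begin{proof}
Integrate \eqref{interp} over $K$ and use the Cauchy--Schwarz inequality.
\end{proof}

The induction hypothesis, for $a\ge0$ and an integer $k\ge1$, is
\begin{equation}\label{P}
\Delta^kf=O(h^a)\quad\text{in }L^2H^s .
\end{equation}
By \eqref{start}, it holds for $(a,k)=(0,1)$. The next two subsections show that
if it holds for $(a,k)$, then it holds for $(a+\kappa/4,3k)$.

\subsection{Gain of regularity from the transport operator}

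\begin{lemm}\label{hypo}
If $u\in L^2(\RR^4;H^s_1)$ and $S=Xu\in L^2(\RR^4;H^{-s})$, then
\[
\|u\|_{H^\nu(\RR^7)}\le C\big(\|u\|_{L^2(\RR^4;H^s_1)}+\|S\|_{L^2(\RR^4;H^{-s})}\big).
\]
\end{lemm}

\begin{proof}
After Fourier transformation in all variables, $\nabla_\eta\hat u\in L^2(\RR^7)$ and
\begin{equation}\label{four}
i\tau\hat u-\xi\cdot\nabla_\eta\hat u=\hat S .
\end{equation}
Fix $(\tau,\xi)$ with $|\xi|\ge1$, outside a null set, and put $e=\xi/|\xi|$ and
$R=|\xi|^{1/(1+2s)}$. Integrating \eqref{four} in the direction $e$ gives, for
almost every $\eta$,
\[
|\hat u(\eta)|\le|\hat u(\eta+2Re)|+\frac1{|\xi|}\int_0^{2R}|\hat S(\eta+re)|\,dr .
\]
If $|\eta|\le R$, then $|\eta+2Re|\ge R$ and $|\eta+re|\le3R$. Since
$R^{1+s}/|\xi|=R^{-s}$, we obtain
\begin{align*}
\|\hat u\|_{L^2_\eta}&\le2\|\hat u\|_{L^2(|\eta|\ge R)}
+\frac{2R}{|\xi|}\|\hat S\|_{L^2(|\eta|\le3R)}\\
&\le CR^{-s}\big(\|\la\eta\ra^s\hat u\|_{L^2_\eta}+\|\la\eta\ra^{-s}\hat S\|_{L^2_\eta}\big).
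\end{align*}
Now $R^s=|\xi|^{2\nu}$ and $2\nu\le s$. So, with $\Lambda=\la\xi\ra+\la\eta\ra$,
the norm $\|\Lambda^{2\nu}\hat u\|_{L^2(\RR^7)}$ obeys the required bound. This
also controls $|\tau|^\nu\hat u$ where $|\tau|\le\Lambda^2$. Where
$|\tau|>\Lambda^2$, equation \eqref{four} gives directly
\[
|\tau|^\nu|\hat u|\le|\tau|^{1/2}|\hat u|\le\la\eta\ra^{-s}|\hat S|+|\nabla_\eta\hat u| .
\qedhere
\]
\end{proof}

\begin{prop}\label{step1}
If \eqref{P} holds, then $\Delta^{2k+1}f=O(h^{a+\kappa})$ in $L^2L^2$.
\end{prop}

\begin{proof}
Let $g=\Delta^{2k}f$, which is $O(h^a)$ in $L^2H^s$. In each term of
\eqref{leib} with $n=2k$, one of the two arguments of $Q$ carries at least $k$
differences, so it is $O(h^a)$ in $L^2H^s$. The other argument is $O(1)$ in
$L^\infty H^s$. By Proposition \ref{upper}, $\|Xg\|_{L^2(K;H^{-s}_{-1})}\le Ch^a$
for every compact $K\subset U$.

Given such a $K$, choose $\chi\in C_0^\infty(U)$ equal to $1$ on $K$, and put
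$\psi=\chi W_{-1}$ and $u=\psi g$. Then $Xu=\psi Xg+(X\psi)g$ with $X\psi$
bounded, so Lemma \ref{hypo} gives $\|u\|_{H^\nu(\RR^7)}\le Ch^a$. We have
$|e^{ih\zeta}-1|\le2|h\zeta|^\nu$, and $t$ is bounded on the support of $u$.
Hence \eqref{zeta} yields
\[
\|\Delta u\|_{L^2(\RR^7)}\le Ch^{a+\nu}.
\]
Finally, $\psi\Delta g=\Delta u-(\Delta\psi)Eg$ and $|\Delta\psi|\le Ch$. Thus
$\|\Delta g\|_{L^2(K;L^2_{-1})}\le Ch^{a+2\kappa}$, and Lemma \ref{weights}
applies to $\Delta g$ with $m=0$.
\end{proof}

\subsection{Gain of regularity in $v$}

\begin{prop}\label{step2}
If \eqref{P} holds, then $\Delta^{3k}f=O(h^{a+\kappa/4})$ in $L^2H^s$.
\end{prop}

\begin{proof}
Let $g=\Delta^{3k}f$. By \eqref{P} and Proposition \ref{step1},
\begin{equation}\label{g}
g=O(h^a)\ \text{ in }L^2H^s,\qquad g=O(h^{a+\kappa})\ \text{ in }L^2L^2 .
\end{equation}
Write \eqref{leib} with $n=3k$ as $Xg=Q(f,g)+G$, where $G$ is the sum of the
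terms with $j\ge1$. There are two cases.
\begin{itemize}
\item If $1\le j\le2k$, the first argument of $Q$ is $O(h^\kappa)$ in
$L^\infty L^2$ by \eqref{start}. The second is $O(h^a)$ in $L^2H^s$, since
$3k-j\ge k$.
\item If $j>2k$, the first argument is $O(h^{a+\kappa})$ in $L^2L^2$ by
Proposition \ref{step1}. The second is $O(1)$ in $L^\infty H^s$.
\end{itemize}
By Proposition \ref{upper}, $\|G\|_{L^2(K;H^{-s}_{-1})}\le Ch^{a+\kappa}$ for
every compact $K\subset U$.

Let $\chi\in C_0^\infty(U)$ be real and put $w=\chi g$. Then
$w\in L^2(\RR^4;H^s_1)$ and $Xw\in L^2(\RR^4;H^{-s}_{-1})$. Mollification in
$(t,x)$ commutes with $X$ and converges in both spaces, so
$\int(Xw,w)\,dt\,dx=0$. Together with \eqref{g}, this gives
\[
-\int\chi^2\big(Q(f,g),g\big)\,dt\,dx
=\int\chi^2(G,g)\,dt\,dx+\int\chi(X\chi)g^2\,dt\,dx\,dv\le Ch^{2a+\kappa}.
\]
The set $\{f(t,x,\cdot):(t,x)\in\supp\chi\}$ is compact in $L^2_N$ by
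continuity, and it does not contain $0$ by \eqref{vac}. Proposition \ref{coer}
and \eqref{g} now yield
\[
\|\chi g\|^2_{L^2(\RR^4;H^s_{-N})}\le Ch^{2a+\kappa}.
\]
Since $\chi$ is arbitrary, Lemma \ref{weights} with $m=s$ completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{holder} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{holder}]
By Proposition \ref{step2} and induction, for every $a\in\NN$ there is a $k$
for which \eqref{P} holds. Let $\chi\in C_0^\infty(U)$ and $l\in\NN$, and put
$\psi=\chi W_l$, $u=\psi f$ and $n=k+a$. As in \eqref{leib},
\[
\Delta^nu=\sum_{j=0}^n\binom nj(\Delta^j\psi)\,E^j\Delta^{n-j}f .
\]
For small $h$, we have $|\Delta^j\psi|\le Ch^jW_l$, and $\Delta^j\psi$ vanishes
for $(t,x)$ outside a fixed compact subset of $U$. In each term, either $j\ge a$
or $n-j\ge k$. Therefore $\|\Delta^nu\|_{L^2(\RR^7)}\le Ch^a$.

Let $\hat u$ be the Fourier transform used in \eqref{zeta}. Since
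$|e^{ih\zeta}-1|\ge2\sin(1/2)$ when $1\le h|\zeta|\le2$, we find
\[
\int_{1\le h|\zeta|\le2}|\hat u|^2\le Ch^{2a}\qquad\text{for small }h .
\]
Here $a$ is arbitrary. Summing over dyadic values of $h$, we get
$\zeta^m\hat u\in L^2$ for every $m\in\NN$.

This holds for each of the seven groups. On the support of $u$ the variable $t$
is bounded, so $|\eta_i|\le|t\xi_i+\eta_i|+C|\xi_i|$. Hence $\partial_t^mu$,
$\partial_{x_i}^mu$ and $\partial_{v_i}^mu$ all belong to $L^2(\RR^7)$. That is,
$u\in H^m(\RR^7)$ for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $H^5(\RR^7)\subset H^4(\RR^4;H^1)\subset C^1(\RR^4;H^1)$. So $f$ has the
H\"older continuity required in Theorem \ref{holder}, with $\mu=1$. For almost
every $(t,x)$, the function $f(t,x,\cdot)$ belongs to $H^5_l$ for all $l$. It is
then $C^2$ and decreases rapidly together with its first two derivatives. By
Remark \ref{classical}, $f$ solves \eqref{B} in the sense of distributions, with
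$Q$ given by \eqref{weak}. Theorem \ref{holder} shows that
$f\in\cH^m_l(U\times\RR^3)$ for all $m$ and $l$, and the Sobolev embedding gives
$f\in C^\infty(U;\cS(\RR^3))$.
\end{proof}

\end{document}
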